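\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eff}{\mathcal{F}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\Co}{\mathsf{C}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\Qo}{\mathsf{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nq}[1]{\lVert #1\rVert_q}
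\newcommand{\Nq}[1]{\Bigl\lVert #1\Bigr\rVert_q}

\title{Symbolic Decision Procedures for Linear Arithmetic:\\
Strongly Polynomial Size and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symbolic decision procedure turns a set of predicates into an AND/OR
circuit that recognizes its unsatisfiable subsets. Lahiri, Ball and Cook
introduced these procedures for predicate abstraction and gave a
pseudo-polynomial one for difference logic. We give one that runs in
polynomial time and produces a circuit whose size is polynomial in the
number of predicates, whatever their constants.

We then determine how far this extends. A fragment of real linear arithmetic
with finitely many coefficient patterns, closed under negation, has circuits
of polynomial size if and only if its patterns have at most two variables. In
that case it can also be combined with uninterpreted functions. Otherwise
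$N$ predicates can require size $2^{N^{\Omega(1)}}$. When coefficients are
part of the input, we prove this lower bound already for predicates of the
form $x\le\gamma y+c$.
\end{abstract}

\section{Introduction}

Predicate abstraction~\cite{GS97} replaces a system by a finite model whose
states record the truth values of finitely many predicates. It underlies
software model checkers such as SLAM~\cite{BMMR01}. Its basic step takes a
set $P$ of predicates and a formula $e$, and asks for the weakest Boolean
combination $\eff_P(e)$ of $P$ that implies $e$. Testing the cubes over $P$
one at a time can take exponentially many calls to a theorem prover.

Lahiri, Ball and Cook~\cite{LBC07} answer all these calls at once. Their
\emph{symbolic decision procedure} (SDP) builds a circuit of AND and OR gates
that reads a subset of the predicates and tells whether it is unsatisfiable.
They obtain a polynomial SDP for equality with uninterpreted functions (EUF),
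a pseudo-polynomial SDP for difference logic (DIF), and a method for combining
the two. Their DIF circuit can be exponentially large when constants are
written in binary. They leave open the construction of an SDP for linear
arithmetic.

We remove the dependence on the constants and locate the boundary of
polynomial size. A \emph{pattern} is a tuple $(a_1,\dots,a_r)$ of nonzero
rationals. For a set $\Gamma$ of patterns, the fragment $\LA(\Gamma)$ consists
of the predicates $a_1x_1+\dots+a_rx_r\bowtie c$ with
$(a_1,\dots,a_r)\in\Gamma$, $c\in\Q$ and
${\bowtie}\in\{<,\le,=,\ne,\ge,>\}$. The variables range over the reals and
need not be distinct. Throughout, $N$ is the number of predicates and $m$ the
number of variables occurring in them.

\begin{thm}\label{thm:main}
There is a constant $\delta>0$ for which the following hold.
\begin{enumerate}
\item DIF has a polynomial-time SDP with output size $O(m^4N^4)$. For
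integer constants of absolute value at most $W\ge2$, size
$O(m^4N\log(mW))$ is also achieved.
\item Let $\Gamma$ be finite. If all its patterns have length at most two,
then $\LA(\Gamma)$ and its combination with EUF have polynomial-time SDPs
whose output size is polynomial and independent of the constants. Otherwise,
for all large $N$, some $N$ predicates of $\LA(\Gamma)$ force every SDP to
produce output of size at least $2^{N^\delta}$.
\item The same lower bound holds for predicates $x\le\gamma y+c$, where
$\gamma>0$ and $c$ are rationals with at most $N$ bits.
\end{enumerate}
\end{thm}

Part (3) shows that the finiteness of $\Gamma$ in part (2) cannot be dropped,
although two-variable systems can be decided in strongly polynomial
time~\cite{Meg83}. It also shows that no pruning strategy makes the symbolic
Fourier--Motzkin elimination suggested in~\cite{LBC07} polynomial, even with
two variables per predicate. The lower bounds are unconditional.

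Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:setup}
fixes the definitions. Section~\ref{sec:sdp} constructs the SDPs, and
Section~\ref{sec:combine} combines them with EUF. Section~\ref{sec:lower}
proves the lower bounds. Section~\ref{sec:concl} lists what remains open.

\subsection{Related Work}\label{sec:related}

Earlier work falls into three groups: encodings of theory reasoning, upper
bounds for monotone circuits, and lower bounds for them.

The first group contains~\cite{LBC07} and the eager encoding of difference
logic by Strichman, Seshia and Bryant~\cite{SSB02}. Both introduce a Boolean
object for each derived inequality, and there can be exponentially many of
these. Recent work on knowledge compilation modulo
theories~\cite{CMSS26,MCMSS26} enumerates theory lemmas and compiles them
into more restrictive circuits. We know of no earlier polynomial bound for an
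SDP for DIF with binary constants.

The closest upper bound is that of Beimel and Weinreb~\cite{BW06}, who gave
polynomial-size monotone circuits for weighted threshold functions. These
functions are the special case of DIF in which the constraint graph is a ring
with parallel edges. Like them, we work one binary scale at a time. Our
circuit discards edges that cannot be nearly tight, an idea related to
Tardos's arc fixing~\cite{Tar85}. We remove the last dependence on the
constants with a theorem of Frank and Tardos~\cite{FT87}. The simple shape of
minimal unsatisfiable two-variable systems goes back to Shostak~\cite{Sho81}.

For unrestricted linear arithmetic an exponential lower bound follows from
known results, and we do not claim it as new. A bipartite graph with $n$
vertices on each side has a perfect matching exactly when the system
$y\ge0$, $\sum_vy_v\le n-1$, $y_u+y_v\ge1$ for all edges $uv$, is
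unsatisfiable, and matching needs monotone circuits of size
$2^{n^{\Omega(1)}}$~\cite{CGRSS25,Rao26}. See~\cite{GKRS19} for linear
equations and~\cite{OP17} for monotone linear programs. Those hard systems
need more than two variables per constraint. The new lower bound is part (3),
from which we derive the one in part (2).

Our proof uses Razborov's approximation method~\cite{Raz85,AB87}, with a
pointer construction like those of lifting theorems~\cite{GGKS20} and a
sunflower lemma in the style of~\cite{Ros14,ALWZ21}. The additional ingredient
is a lemma about points and lines (Lemma~\ref{lem:exchange}). It draws on the
good behaviour of lacunary directions~\cite{NSW78} and on the high--low method
for incidences~\cite{CPZ25}. The hardness of comparing a point with a line
in communication complexity~\cite{HHL20} suggested the construction.

\section{Setup}\label{sec:setup}

A \emph{predicate} is an atomic formula or its negation, and a set of
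predicates is read as a conjunction. We write
$\widetilde G=\{\neg g\mid g\in G\}$ and $[n]=\{1,\dots,n\}$. Logarithms are
binary.

\begin{defi}
A \emph{shared expression for} a finite set $G$ of predicates is a circuit
with binary AND and OR gates, constants, and leaves $b_g$ for $g\in G$, with
the following property. For every $G'\subseteq G$, setting $b_g=\true$
exactly for $g\in G'$ makes the output $\true$ if and only if $G'$ is
unsatisfiable. Its \emph{size} is its number of gates. An \emph{SDP} for a
theory is an algorithm that computes a shared expression for any given $G$.
\end{defi}

\subsection{Predicate Abstraction}

The procedures of~\cite{LBC07} also take a goal set $E$, and recognize the
$G'\subseteq G$ for which $G'\cup\widetilde E$ is unsatisfiable. This is the
same task: take a shared expression for $G\cup\widetilde E$ and set the leaves
of $\widetilde E$ to $\true$. With $G=P\cup\widetilde P$, the result accepts
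exactly the cubes over $P$ that imply the disjunction $e$ of $E$. So it
represents $\eff_P(e)$.

\begin{rem}
As in~\cite{LBC07}, the circuit has no negations and must be correct on all
subsets. Both conditions matter. If negations were allowed, or if only
minterms over $P$ had to be handled, one could unroll any polynomial-time
decision procedure. Our lower bounds concern SDPs, and not every conceivable
way of computing $\eff_P(e)$.
\end{rem}

For arithmetic it suffices to treat $\le$ and $<$. The relations $\ge$ and $>$
are obtained by changing signs, and an equality is two inequalities that share
a leaf. A convex set covered by finitely many hyperplanes lies in one of them.
So a set with disequalities is unsatisfiable if and only if its inequalities
are, or they imply $\ell=c$ for one of its disequalities $\ell\ne c$. The
implication holds when both $\ell<c$ and $\ell>c$ are inconsistent with the
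inequalities. Thus $2N+1$ shared expressions for sets of inequalities give one
for the whole set.

\section{Symbolic Decision Procedures}\label{sec:sdp}

\subsection{SDP for Difference Logic}

A DIF predicate is $x\bowtie y+c$ with ${\bowtie}\in\{\le,<\}$. We view it as
an edge from $y$ to $x$ of weight $c$. A set of such predicates is
unsatisfiable exactly when it contains a simple cycle that has negative
weight, or has weight zero and a strict edge.

\begin{exa}
Let $G$ contain $x_i\le x_{i-1}$ and $x_i\le x_{i-1}+2^i$ for $i\in[n]$. The
procedure of~\cite{LBC07} derives $2^n$ different predicates $x_n\le x_0+c$
and creates a node for each.
\end{exa}

We first assume that all predicates are non-strict and that each edge $e$ has
an integer weight $w(e)$ with $|w(e)|\le W$. Let $H=\lceil\log(mW)\rceil$ and
$K=4m^2+5m$. For $0\le h\le H$ put
\[
w_h(e)=\lfloor 4m\,w(e)/2^h\rfloor .
\]
We extend $w$ and $w_h$ additively to walks. A closed walk is \emph{short} if
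it has between $1$ and $m$ edges. A short closed walk $C$ satisfies
\begin{equation}\label{eq:round}
4m\,w(C)/2^h-m<w_h(C)\le 4m\,w(C)/2^h .
\end{equation}
Its \emph{$h$-value} is the unique integer in $(-5m,4m^2]$ that is congruent
to $w_h(C)$ modulo $K$. Figure~\ref{fig:dif} gives a decision procedure that
looks only at these values.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\begin{enumerate}
\item Set $E_H\leftarrow G'$.
\item For $h=H,H-1,\dots,0$:
\begin{enumerate}
\item If some short closed walk in $E_h$ has $h$-value at most $-m$, return
\textsc{unsatisfiable}.
\item Let $E_{h-1}$ be the set of edges that lie on a short closed walk in
$E_h$ with negative $h$-value.
\end{enumerate}
\item Return \textsc{satisfiable}.
\end{enumerate}
\end{minipage}}
\caption{A monotone decision procedure for a set $G'$ of DIF predicates.}
\label{fig:dif}
\end{figure}

\begin{prop}\label{prop:dif}
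The procedure in Figure~\ref{fig:dif} returns \textsc{unsatisfiable} if and
only if $G'$ is unsatisfiable.
\end{prop}

\begin{proof}
Suppose $G'$ is satisfiable. Shortest paths give a solution $\pi$ with values
in $[-(m-1)W,0]$. The \emph{slack} $w(e)+\pi(y)-\pi(x)$ of an edge $e\in G'$
from $y$ to $x$ then lies in $[0,mW]$. The weight of a closed walk is the sum
of its slacks.

We show by downward induction that every edge of $E_h$ has slack at most
$2^h$. This holds for $h=H$. If it holds for $h$, a short closed walk $C$ in
$E_h$ has $0\le w(C)\le m2^h$, so $-m<w_h(C)\le4m^2$ by~\eqref{eq:round}. The
$h$-value of $C$ is therefore $w_h(C)$ itself, and step 2(a) does not fire. If
this value is negative, \eqref{eq:round} gives $w(C)<2^{h-2}$, so every edge
of $C$ has slack below $2^{h-1}$. This completes the induction, and the
procedure returns \textsc{satisfiable}.

Now suppose $G'$ contains a simple cycle $C$ of negative weight. Choose
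$h^*\in\{0,\dots,H\}$ with $2^{h^*-1}<|w(C)|\le2^{h^*}$. For $h\ge h^*$,
\eqref{eq:round} gives $-5m<w_h(C)<0$, so the $h$-value of $C$ is $w_h(C)$ and
is negative. Hence $C\subseteq E_{h^*}$, unless the procedure has already
returned \textsc{unsatisfiable}. Since $w_{h^*}(C)<-2m$, step 2(a) fires at
$h^*$.
\end{proof}

\subsubsection{Complexity of the SDP}

We use the following theorem of Frank and Tardos~\cite{FT87}. Given
$c\in\Q^N$ and a positive integer $m$, one can compute in polynomial time a
vector $\bar c\in\Z^N$ with $\|\bar c\|_\infty\le2^{4N^3}(m+1)^{N(N+2)}$, such
that $c\cdot y$ and $\bar c\cdot y$ have the same sign for all $y\in\Z^N$ with
$\|y\|_1\le m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We run Figure~\ref{fig:dif} symbolically. Let $T[h,e]$ stand for $e\in E_h$,
so that $T[H,e]=b_e$. For $0\le i<m$ and $\rho\in\Z_K$, let $R[h,i,x,z,\rho]$
say that $E_h$ has a walk of $i$ edges from $x$ to $z$ whose $w_h$-weight is
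$\rho$ modulo $K$. For $i=0$ this is a constant, and
\[
R[h,i+1,x,z,\rho]=\bigvee_{e:\,y\to z}
\bigl(R[h,i,x,y,\rho-w_h(e)]\wedge T[h,e]\bigr).
\]
An edge $e$ from $y$ to $x$ lies on a short closed walk in $E_h$ with
$h$-value $\rho$ exactly when
\[
T[h,e]\wedge\bigvee_{i<m}R[h,i,x,y,\rho-w_h(e)]
\]
holds. Both $T[h-1,e]$ and the test in step 2(a) are disjunctions of these
expressions. The output is the disjunction of the tests over all $h$. By
Proposition~\ref{prop:dif} this is a shared expression for $G$. Each scale
uses $O(m^2KN)=O(m^4N)$ gates, so the size is $O(m^4N\log(mW))$.

Strict edges are removed by replacing each integer weight $c$ by $mc$ on a
non-strict edge and by $mc-1$ on a strict one. A simple cycle becomes negative
exactly when it had negative weight, or weight zero and a strict edge. For
arbitrary rational constants, first replace the vector $c$ of constants by
$\bar c$. This preserves the sign of every simple cycle, and gives
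$\log(mW)=O(N^3)$ because $m\le2N$. All steps take polynomial time.
\end{proof}

\subsection{SDP for Two Variables and Few Coefficients}

We reduce to difference logic by giving a name to every linear form that can
occur partway through a refutation.

\begin{prop}\label{prop:two}
Let $G$ be a set of $N\ge2$ inequalities with at most two variables each,
whose nonzero coefficients take at most $r\ge1$ absolute values. Then $G$ has
a shared expression of size $N^{O(r)}$. It can be computed in time $N^{O(r)}$
times a polynomial in the input length.
\end{prop}

\begin{proof}
Write each $g\in G$ as $\ell_g\bowtie_g c_g$, with $\ell_g$ a linear form. Let
$\Pi$ be the set of signed products of at most $m+1$ coefficients, so that
$|\Pi|\le2(m+2)^r$. Let $Z$ be the set of sums of at most $16$ members of
$\Pi$. Let $\Phi$ be the set of linear forms in at most four variables with
coefficients in $Z$. Then $|\Phi|\le N^{O(r)}$.

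Introduce a variable $X_\varphi$ for each $\varphi\in\Phi$. Whenever $g\in G$,
$0<y\in Z$ and $\varphi,\varphi+y\ell_g\in\Phi$, create the DIF predicate
\[
X_{\varphi+y\ell_g}\ \bowtie_g\ X_\varphi+yc_g
\]
and give it the leaf $b_g$. We claim that $G'\subseteq G$ is satisfiable if
and only if its DIF predicates are. The proposition then follows from
Theorem~\ref{thm:main}(1). One direction is immediate, since a solution $x$ of
$G'$ gives the solution $X_\varphi=\varphi(x)$.

Let $G'$ be unsatisfiable. By Motzkin's transposition theorem~\cite{Sch86},
there is $y\ge0$, supported on $G'$, with $\sum y_g\ell_g=0$ and
$\sum y_gc_g\le0$, where either the last inequality is strict or $y_g>0$ for
some strict $g$. Decompose $y$ into extreme rays of the cone
$\{y\ge0:\sum y_g\ell_g=0\}$. One of them has the same property, so we may
assume that the forms $\ell_g$ in the support $C$ of $y$ are minimally
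linearly dependent.

Consider the bipartite incidence graph between $C$ and the $m'$ variables
that occur in $C$. It is connected and has at most $2|C|$ edges, and
$|C|\le m'+1$. Every variable has degree at least two, since it must cancel.
This has two consequences.
\begin{itemize}
\item The cycle space has dimension at most two. So every subgraph has at most
four perfect matchings, and every minor of the coefficient matrix of $C$ is a
sum of at most four signed products of at most $m$ coefficients. By Cramer's
rule we may scale $y$ so that every $y_g$ is such a sum.
\item The sum of $(\text{degree}-2)$ over the variables is at most two. So all
degrees are at most four, and at most two variables have degree above two.
\end{itemize}
Delete the variables of degree above two. What remains is a union of paths and
cycles. List $C$ by traversing these one after another. In any prefix sum of
the forms $y_g\ell_g$, at most two variables of degree two have a nonzero
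coefficient. So every prefix sum involves at most four variables, and its
coefficients lie in $Z$. The prefix sums therefore form a closed walk of DIF
predicates from $X_0$ to $X_0$. Adding these predicates gives a contradiction.
\end{proof}

If $\Gamma$ is finite and its patterns have length at most two, then $r$ is a
constant. So $\LA(\Gamma)$ has an SDP as claimed in
Theorem~\ref{thm:main}(2).

\section{Combining SDPs}\label{sec:combine}

The combination method of~\cite[Section 4]{LBC07} needs an expression for each
implied equality. Our procedures derive no predicates, but they supply these
expressions all the same, because an implication is an unsatisfiability
question. As in~\cite{LBC07}, the input is purified into a set $G_1$ of EUF
predicates and a set $G_2$ of arithmetic predicates, and the leaves of the
binding predicates are set to $\true$. We assume $(1,-1)\in\Gamma$ and
$G_2\subseteq\LA(\Gamma)$, which covers EUF with DIF.

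\begin{prop}\label{prop:combine}
If $\Gamma$ is finite and its patterns have length at most two, a shared
expression for $G_1\cup G_2$ can be computed in polynomial time. Its size is
polynomial in $N$ and the number of terms of $G_1$.
\end{prop}

\begin{proof}
Both theories are convex and stably infinite, and their signatures are
disjoint. By the Nelson--Oppen theorem~\cite{NO79}, a subset is unsatisfiable
exactly when one of its two parts becomes unsatisfiable after the parts have
exchanged all implied equalities between shared variables.

Let $D$ be the set of all equalities between shared variables. For $i=1,2$ and
$g\in D$, take a shared expression $C_{i,g}$ for $G_i\cup D\cup\{\neg g\}$ and
set the leaf of $\neg g$ to $\true$. These have polynomial size,
by~\cite[Section 3.3]{LBC07} and Proposition~\ref{prop:two}. Start with
$\psi_g=\false$. In each of $|D|$ rounds, replace $\psi_g$ by
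$\psi_g\vee C_{1,g}\vee C_{2,g}$, where the leaves for $D$ receive the $\psi$'s
of the previous round. On every input the set of true $\psi_g$ grows until it
is closed, so it is closed after the last round. Feed the final $\psi_g$ into
shared expressions for $G_1\cup D$ and $G_2\cup D$, and take their
disjunction.
\end{proof}

\begin{rem}
Convexity cannot simply be dropped. Integer DIF has a polynomial SDP, by
rounding the constants and applying Theorem~\ref{thm:main}(1). But the integer
predicates $x_0+1\le x_v\le x_0+k$ for the vertices $v$ of a graph, with
$f(x_u)\ne f(x_v)$ for its edges $uv$, are unsatisfiable exactly when the graph
is not $k$-colourable. A shared expression then separates $(k+1)$-cliques from
$k$-colourable graphs. On $n$ vertices and for suitable $k$, this needs size
$2^{n^{\Omega(1)}}$~\cite{AB87}.
\end{rem}

\section{Lower Bounds}\label{sec:lower}

In our hard set, an unsatisfiable instance is a long cycle whose multipliers
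$\gamma$ have product one. A satisfiable instance can agree with such a cycle
everywhere except at one place. To locate that place, a circuit would have to
tell how far a point, which depends on the satisfiable instance, is from a
line, which depends on the cycle. Section~\ref{sec:lines} shows that this
distance can be hidden. The later subsections turn this into a lower bound.

Let $d$ be a sufficiently large integer, and put
\[
t=d^2,\quad L=t+1,\quad q=d^5,\quad k=q^7,\quad B=2^{q^2},\quad \eps=2^{3-q}.
\]
All measures are uniform probability measures, and $\nq{\cdot}$ is the $L^q$
norm. For vector-valued functions the Euclidean norm is taken first.

The one analytic result we use is Burkholder's inequality~\cite{Bur88}. Let
$D_0,D_1,\dots$ be the differences of a finite martingale with values in a
Euclidean space, $D_0$ being its initial value. Then
\begin{equation}\label{eq:burk}
\frac1q\Nq{\Bigl(\sum_i|D_i|^2\Bigr)^{1/2}}\le\Nq{\sum_iD_i}
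\le q\Nq{\Bigl(\sum_i|D_i|^2\Bigr)^{1/2}} .
\end{equation}
We also use the triangle inequality in $L^{q/2}$, in the form
\begin{equation}\label{eq:mink}
\Nq{\Bigl(\sum_i|D_i|^2\Bigr)^{1/2}}\le\Bigl(\sum_i\nq{D_i}^2\Bigr)^{1/2},
\end{equation}
which holds for arbitrary functions $D_i$.

\subsection{Points and Lines}\label{sec:lines}

Define
\[
\lambda_j=(L-j)(3k+3)\quad(0\le j\le L),\qquad
S_j=\{\lambda_j+3,\lambda_j+6,\dots,\lambda_j+3k\}\quad(j\in[L]),
\]
and $M=B^{\lambda_0}$. We identify $\Z_M$ with $\{0,\dots,M-1\}$. For
$\xi\in[0,1)$ let $w_s=w_s(\xi)=\lfloor B^s\xi\rfloor$. For
$\bs=(s_1,\dots,s_L)\in S_1\times\dots\times S_L$ let $w_\bs=\sum_jw_{s_j}$.
We call $j$ the \emph{level} of $s_j$.

\begin{defi}
A \emph{point} is a pair $(\xi,p)\in[0,1)\times\Z_M$. A \emph{line} is a pair
$(\bs,c)$ with $c\in\Z_M$. They are \emph{$z$-incident} if
$p=c+w_\bs(\xi)+z$ in $\Z_M$.

An \emph{$l$-interval} is a set $\{iB^l,\dots,(i+1)B^l-1\}\subseteq\Z_M$. A
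\emph{$j$-cell} is the set of lines with prescribed $s_1,\dots,s_j$ and with
$c$ in a prescribed $\lambda_j$-interval.
\end{defi}

Let $\Av_l$ average a function of $p$ (or of $c$) over $l$-intervals, with
$\Av_{-1}=\Av_0$ the identity. For $r\ge0$, let $\Co_r$ be conditional
expectation given $p$ and the first $r$ base-$B$ digits of $\xi$. For $r<0$
let $\Co_r=0$. Put
\[
\Po_l=\Av_{l-1}-\Av_{l+2},\qquad \Qo_i=\Co_{i+1}-\Co_{i-2}.
\]
The first lemma says that an oscillation at scale $l$, shifted by $w_s$, lives
near digit $l$ of $p$ and near digit $s-l$ of $\xi$.

\begin{lem}\label{lem:local}
Let $\psi:\Z_M\to[-1,1]$ be constant on $l$-intervals. Let $\tau$ be the sum
of $w_{s'}$ over a set of positive multiples $s'$ of $3$, the largest being
$s$. Put $h(\xi,p)=\psi(p-\tau(\xi))$.
\begin{enumerate}
\item[(a)] If $s\le l-1$, then $\nq{h-\psi(p)}\le\eps$.
\end{enumerate}
If moreover $l\le\lambda_0-2$ and $\psi$ has mean zero on $(l+1)$-intervals,
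then:
\begin{enumerate}
\item[(b)] $\nq{h-\Po_lh}\le\eps$.
\item[(c)] If $s\ge l-1$, then $\nq{h-\Qo_{s-l}h}\le\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a function \emph{small} if it is bounded by $2$ and vanishes outside a
set of measure $2/B$. A small function has norm at most
$2(2/B)^{1/q}\le\eps/2$. Note also that $4/B\le\eps/2$.

(a) Here $0\le\tau\le2B^{l-1}$. For all but a fraction $2/B$ of the $p$, the
residues $p$ and $p-\tau$ lie in one $l$-interval. So $h-\psi(p)$ is small.

(b) For fixed $\xi$, the function $h$ is a translate of $\psi$. It is constant
on all but a fraction $1/B$ of the $(l-1)$-intervals, so $h-\Av_{l-1}h$ is
small. The sum of $\psi$ over any run of consecutive residues is at most
$2B^{l+1}$ in absolute value, so $|\Av_{l+2}h|\le2/B$.

(c) Fix the first $s-l+1$ digits of $\xi$. Then $\tau$ varies by at most
$2B^{l-1}$, so for all but a fraction $2/B$ of the $p$ the residue $p-\tau$
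stays in one $l$-interval. Hence $h-\Co_{s-l+1}h$ is small.

It remains to bound $\Co_{s-l-2}h$ when $s-l-2\ge0$. Fix the first $s-l-2$
digits. Then $w_s$ is uniform on $B^{l+2}$ consecutive integers, and
$\tau-w_s$ is a nondecreasing function of $w_s$ that varies by at most
$2B^{l-1}$. So $\tau$ is uniform on a run of consecutive integers from which at
most $2B^{l-1}$ have been omitted. This gives
$|\Co_{s-l-2}h|\le(2B^{l+1}+2B^{l-1})/B^{l+2}\le4/B$.
\end{proof}

Next we count the lines of a well-spread family that pass through a point. Up
to a small error, the count depends only on coarse averages of the family.

\begin{lem}\label{lem:mix}
Let $f$ be a function from lines to $[0,1]$ with mean $\rho\ge2^{-t}$, whose
mean on every $j$-cell is at most $2^j\rho$. For $s\in S_1$, let $v_s(p)$ be
the mean of $f$ over the lines with $s_1=s$ and with $c$ in the
$(s+2)$-interval of $p$. Put
\[
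F(\xi,p)=\Ex_\bs f(\bs,p-w_\bs(\xi)),\qquad
F_0(p)=\frac1k\sum_{s\in S_1}v_s(p).
\]
Then $\nq{F-F_0}\le\rho/8$. The same holds if $L$ is replaced by any
$L'\in[L]$ in the definitions of $\lambda_j$, $S_j$ and $M$.
\end{lem}

\begin{proof}
The argument is the same for every $L'$, so we write $L$. Put
$f_l(\bs,\cdot)=(\Av_l-\Av_{l+1})f(\bs,\cdot)$ for $0\le l\le s_1+1$, and
$f_l(\bs,\cdot)=0$ for larger $l$. Then
\[
f(\bs,\cdot)=\Av_{s_1+2}f(\bs,\cdot)+\sum_{l=0}^{\lambda_0-2}f_l(\bs,\cdot).
\]
By Lemma~\ref{lem:local}(a), the first summand contributes $F_0$ to $F$, up to
an error of norm $\eps$.

Sort the indices $l$ into classes, according to $l\bmod3$ and the $j$ with
$\lambda_j\le l<\lambda_{j-1}$. Fix a class $\Lambda$ and its $j$. For
$l\in\Lambda$, Lemma~\ref{lem:local}(a) lets us delete
$w_{s_{j+1}},\dots,w_{s_L}$ from the argument of $f_l$, at a cost of $\eps$.
Here and below we use that translating $p$ by a function of $\xi$ preserves
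norms. We may then replace $f_l$ by its average $\varphi_l$ over
$s_{j+1},\dots,s_L$. For $0\le a\le j$ and fixed $s_1,\dots,s_a$, put
\[
Z^a_l(\xi,p)=\Ex_{s_{a+1},\dots,s_j}
\varphi_l(s_1,\dots,s_j,\;p-w_{s_{a+1}}-\dots-w_{s_j}),
\qquad
\cN_a=\max_{s_1,\dots,s_a}\nq{(Z^a_l)_{l\in\Lambda}} .
\]
The class contributes $\sum_{l\in\Lambda}Z^0_l$. We make three estimates.

\smallskip
\emph{First,}
\begin{equation}\label{eq:e1}
\Nq{\sum_{l\in\Lambda}Z^0_l}\le q\,\cN_0+2q|\Lambda|\eps .
\end{equation}
Indeed, $\nq{Z^0_l-\Po_lZ^0_l}\le\eps$ by Lemma~\ref{lem:local}(b). Taken in
decreasing order of $l\in\Lambda$, the functions $\Po_lZ^0_l$ are martingale
differences, for the filtration that reveals $\xi$ and the $(l-1)$-interval of
$p$. Now apply~\eqref{eq:burk}.

\smallskip
\emph{Second,}
\begin{equation}\label{eq:e2}
\cN_j\le q\,2^j\rho .
\end{equation}
For fixed $s_1,\dots,s_j$, the nonzero $\varphi_l$ with $l\in\Lambda$ are among
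the martingale differences $(\Av_l-\Av_{l+1})\varphi$ of the function $\varphi$
that records the means of $f$ on $j$-cells. Since $0\le\varphi\le2^j\rho$, the
left half of~\eqref{eq:burk} gives~\eqref{eq:e2}.

\smallskip
\emph{Third,} $\cN_{a-1}\le\cN_a$ for every $a$ by the triangle inequality, and
\begin{equation}\label{eq:e3}
\cN_{a-1}\le\frac q{\sqrt k}\,\cN_a+2q|\Lambda|\eps
\qquad\text{for }1\le a\le\max(1,j-1).
\end{equation}
To see this, fix $s_1,\dots,s_{a-1}$ and write
$Z^{a-1}_l=\frac1k\sum_{s\in S_a}h_{l,s}$, where $h_{l,s}(\xi,p)$ is
$Z^a_l(\xi,p-w_s)$ with $s_a=s$. If $h_{l,s}\ne0$ then $s\ge l-1$. For $a<j$
this holds because $s>\lambda_{j-1}>l$, and for $a=j=1$ it holds by the
definition of $f_l$. So Lemma~\ref{lem:local}(c) gives
$\nq{h_{l,s}-\Qo_{s-l}h_{l,s}}\le\eps$.

Set $h_{l,s}=0$ for $s\notin S_a$. All the differences $s-l$ with $s\in S_a$
and $l\in\Lambda$ lie in one residue class modulo $3$. As $i\ge-1$ runs through
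this class, the vectors $D_i=(\Qo_ih_{l,l+i})_{l\in\Lambda}$ are the
differences of a martingale, for the filtration that reveals $p$ and the first
$i+1$ digits of $\xi$. By~\eqref{eq:burk} and~\eqref{eq:mink},
\[
\Nq{\sum_iD_i}
\le q\Nq{\Bigl(\sum_{s\in S_a}\sum_{l\in\Lambda}h_{l,s}^2\Bigr)^{1/2}}
+qk|\Lambda|\eps
\le q\sqrt k\,\cN_a+qk|\Lambda|\eps .
\]
The vector $(Z^{a-1}_l)_l$ is within $|\Lambda|\eps$ of $\frac1k\sum_iD_i$.
This proves~\eqref{eq:e3}.

\smallskip
Put $\eta=q/\sqrt k=q^{-5/2}$. There are at most three classes for each $j$,
and all the $\eps$-terms together amount to $d^{O(1)}\eps$. Combining
\eqref{eq:e1}--\eqref{eq:e3},
\[
\nq{F-F_0}\le3q^2\rho\sum_{j\ge1}2^j\eta^{\max(1,j-1)}+d^{O(1)}\eps
\le30q^{-1/2}\rho+d^{O(1)}2^{-q}\le\rho/8 . \qedhere
\]
\end{proof}

We can now show that a family of lines does not determine the offset $z$. It
is important that the exceptional set of points is far smaller than the
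reciprocal of the number $k^L$ of directions.

\begin{lem}[Exchange]\label{lem:exchange}
Let $A$ be a set of lines and $z$ an integer with $|z|\le B$. There are a set
$A'\subseteq A$ of measure at most $2^{1-t}$ and a set $U'$ of points of
measure at most $k^{2L}2^{-q}$ with the following property. Every point outside
$U'$ that is $z$-incident with a line of $A\setminus A'$ is $0$-incident with
some line of $A$.
\end{lem}

\begin{proof}
Let $U$ be the set of points that are $0$-incident with no line of $A$. A
\emph{strip} is a set
\[
\{(\xi,p):p-w_{s_1}-\dots-w_{s_j}\in J\},
\]
where $0\le j<L$ and $J$ is an $l$-interval for some $l$. Let $U'$ be the set
of points of $U$ that lie in a strip in which $U$ has relative measure below
$2^{-q}$. For fixed $j$, $s_1,\dots,s_j$ and $l$, the strips partition the
points. So $U'$ has measure at most
$Lk^L(\lambda_0+1)2^{-q}\le k^{2L}2^{-q}$. Let $A'$ be the set of lines of $A$
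that are $z$-incident with a point of $U\setminus U'$. The stated property
holds by construction, and it remains to bound the measure of $A'$.

Call a line \emph{central} if, for every $j$, all integers within $3B^{s_j}$
of $c$ lie in the $(s_j+2)$-interval of $c$. The other lines have measure at
most $6L/B^2\le2^{-t}$. Let $f$ be the indicator function of the central lines
of $A'$. We assume that its mean is at least $2^{-t}$ and derive a
contradiction.

Choose $j$ and a $j$-cell so as to maximize $2^{-j}\rho$, where $\rho$ is the
mean of $f$ on the cell. The maximum is at least $2^{-t}$, so $j\le t<L$ and
$\rho\ge2^{-t}$. Let the cell be given by $s_1,\dots,s_j$ and the
$\lambda_j$-interval $I$. Put $p'=p-w_{s_1}-\dots-w_{s_j}$ and work inside the
strip $p'\in I$, with its relative measure. Regard $I$ as the cyclic group of
order $B^{\lambda_j}$. By maximality, the restriction of $f$ to the cell
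satisfies the hypothesis of Lemma~\ref{lem:mix} with $L-j$ levels. Let
$F(\xi,p')$, $F_0(p')$ and $v_s(p')$, $s\in S_{j+1}$, be the functions of that
lemma, and let $\Omega=\{p'\in I:F_0(p')\ge\rho/2\}$.

For a central line in the cell, adding $w_{s_{j+1}}+\dots+w_{s_L}$ to $c$ does
not wrap around $I$. So a point with $F>0$ really is $0$-incident with a line
of $A$. Hence $F=0$ on $U$. By Markov's inequality, the points of $U$ with
$p'\in\Omega$ have relative measure at most
\begin{equation}\label{eq:upper}
\bigl(\nq{F-F_0}/(\rho/2)\bigr)^q\le4^{-q}.
\end{equation}

On the other hand, $F_0$ has mean $\rho$. It is at most $2\rho$, because each
$v_s$ is an average of means on $(j+1)$-cells. So $\Omega$ has relative measure
at least $1/3$. For $p'\in\Omega$, let $s\in S_{j+1}$ be the largest element
with $\frac1k\sum_{s'\ge s}v_{s'}(p')\ge\rho/2$, and let $J$ be the
$(s+2)$-interval of $p'$. Every $v_{s'}$ with $s'\ge s$ is constant on $J$, so
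all members of $J$ give the same $s$. Thus these intervals $J$ partition
$\Omega$.

By the choice of $s$, we have $v_s>0$ on $J$. So the cell contains a central
line of $A'$ with $s_{j+1}=s$ and $c\in J$. This line is $z$-incident with a
point of $U\setminus U'$. That point has $|p'-c|\le2B^s+B\le3B^s$, so it lies
in the strip $p'\in J$. Since it is not in $U'$, the set $U$ has relative
measure at least $2^{-q}$ in that strip. Summing over $J$, the points of $U$
with $p'\in\Omega$ have relative measure at least $2^{-q}/3$. This
contradicts~\eqref{eq:upper}.
\end{proof}

\subsection{The Hard Set of Predicates}

Put
\[
\nu=4d+1,\quad n=\nu(\nu-1)L,\quad R=q^4,\quad \Delta=3n,\quad
\theta=M^{-4},\quad D=\log(4M).
\]
Arrange \emph{junctions} $0,\dots,n-1$ in a cycle, and read junction $n$ as
junction $0$. For $i\in[n]$, \emph{step} $i$ leads from junction $i-1$ to
junction $i$. Divide the steps into $\nu$ consecutive \emph{blocks} of equal
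length.

For each pair of blocks $b<b'$ and each $j\in[L]$, create a \emph{chord} of
level $j$, with an opening step in $b$ and a closing step in $b'$. Do this so
that each step $i$ belongs to exactly one chord $e(i)$. Put $\chi_i=1$ for an
opening step and $\chi_i=-1$ for a closing step. A chord with opening step
$i_1$ and closing step $i_2$ is \emph{open} at the junctions $i$ with
$i_1\le i<i_2$.

There is a variable $V_{i,u}$ for each junction $i$ and each $u\in[R]$. A
\emph{link} is a tuple $(i,u,u',s)$, where $i$ is a step, $u,u'\in[R]$, and
$s\in S_j$ for the level $j$ of $e(i)$. Each link has its own variables
$Y_1,\dots,Y_D$. Writing $Y_0$ for $V_{i-1,u}$, its predicates are
\begin{align}
Y_h&\le Y_{h-1}+\theta\kappa2^{h-1}
&&(h\in[D],\ \kappa\in\{0,1\}),\label{eq:bit}\\
V_{i,u'}&\le\gamma Y_D-\theta(2M+1),
&&\text{where }\gamma=(1+\theta B^s)^{\chi_i}.\label{eq:exit}
\end{align}
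Let $G_d$ be the set of all these predicates. Then $|G_d|=nR^2k(2D+1)=d^{O(1)}$,
and each number in it has $O(D)$ bits.

To give a link the \emph{label} $a$, an integer with $|a|<2M$, means to select
the $D$ predicates~\eqref{eq:bit} whose bits $\kappa$ spell $a+2M$ in binary.
We consider two kinds of subsets of $G_d$. Both contain all the
predicates~\eqref{eq:exit}.
\begin{itemize}
\item A \emph{positive instance} $(\bs,u,c)$ has a \emph{pointer} $s_e\in S_j$
for each chord $e$ of level $j$, and values $u_i\in[R]$ and
$c_i\in\{0,\dots,M-1\}$ for each junction. For each step $i$, it gives the link
$(i,u_{i-1},u_i,s_{e(i)})$ the label $c_i-c_{i-1}$. It labels no other link.
\item A \emph{negative instance} $(\xi,p)$ has a number $\xi\in[0,1)$ and
values $p(i,u)\in\{0,\dots,M-1\}$ for all junctions $i$ and all $u\in[R]$. It
gives every link $(i,u,u',s)$ the label
\begin{equation}\label{eq:label}
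p(i,u')-p(i-1,u)-\chi_iw_s(\xi)+\Delta\mathbf 1_{i=n}.
\end{equation}
\end{itemize}

\begin{lem}\label{lem:inst}
Positive instances are unsatisfiable, and negative instances are satisfiable.
\end{lem}

\begin{proof}
Let a positive instance have labels $a_i$ and multipliers $\gamma_i$. It
implies
\[
V_{i,u_i}\le\gamma_i\bigl(V_{i-1,u_{i-1}}+\theta(a_i+2M)\bigr)-\theta(2M+1).
\]
Put $g_i=\gamma_{i+1}\cdots\gamma_n$. The two multipliers of each chord cancel,
so $g_0=g_n=1$. Also $|g_i-1|\le2n\theta M$, $|a_i|<M$ and $\sum_ia_i=0$.
Multiply the $i$th inequality by $g_i/\theta$ and add. This gives
\[
0\le\sum_i\bigl(g_{i-1}(a_i+2M)-g_i(2M+1)\bigr)\le-n+12n^2\theta M^2<0 .
\]

For a negative instance, set $V_{i,u}=\xi+\theta(p(i,u)-3i)$ for $0\le i<n$,
and make the selected predicates~\eqref{eq:bit} tight. A link with label $a$
then has $Y_D=\xi+\theta y$, where $y=p(i-1,u)-3(i-1)+a+2M$ and $|y|\le5M$. We
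have $|\gamma-1|\le\theta M$ and $|\gamma-1-\chi_i\theta B^s|\le\theta^2M^2$.
So $\gamma Y_D$ is within $6\theta^2M^2\le\theta$ of
$\xi+\theta(y+\chi_iB^s\xi)$. The right side of~\eqref{eq:exit} is therefore at
least
\[
\xi+\theta(y+\chi_iw_s-2M-3)
=\xi+\theta\bigl(p(i,u')-3i+\Delta\mathbf 1_{i=n}\bigr)=V_{i,u'} . \qedhere
\]
\end{proof}

\subsection{Terms}

We will approximate each gate by a family of partial positive instances.

\begin{defi}
A \emph{term} $T=(I,\bs,u_I,c_I)$ consists of a set $I$ of junctions, pointers
for all chords, and values $u_i,c_i$ for $i\in I$. Its \emph{width} is $|I|$. A
positive instance \emph{contains} $T$ if it agrees with these data.

A block $b$ is \emph{free} for $I$, or for $T$, if no junction in $I$ is an
endpoint of a step of $b$. In that case, for $i\in I$, put $z_b(i)=0$ if $i$
precedes $b$ and $z_b(i)=1$ if $i$ follows $b$. Let $\sigma_i$ be the sum of
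$w_{s_e}(\xi)$ over the chords $e$ open at $i$. A negative instance $(\xi,p)$
\emph{$b$-fits} $T$ if
\begin{equation}\label{eq:fit}
p(i,u_i)\equiv c_i+\sigma_i+\Delta z_b(i)\pmod M\qquad\text{for all }i\in I .
\end{equation}
\end{defi}

Each junction is an endpoint in at most two blocks. So every term of width at
most $2d$ has a free block. For fixed $I$, $\bs$, $u_I$ and $b$, each negative
instance $b$-fits the term for exactly one $c_I$, and this $c_I$ is uniformly
distributed. The next lemma reduces the width of terms. The one after it
changes the block.

\begin{lem}\label{lem:shrink}
Let $\cT$ be a set of terms for which $b$ is free. There is a set $\cT'$ of
terms of width at most $d$, for which $b$ is free, such that:
\begin{enumerate}
\item[(a)] the positive instances that contain a term of $\cT$ but none of
$\cT'$ have measure at most $2^{-d}$;
\item[(b)] the negative instances that $b$-fit a term of $\cT'$ but none of
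$\cT$ have measure at most $2^{-q/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be the largest set of junctions for which $b$ is free. We may replace
each term of $\cT$ by all its extensions to $J$. Let $\cT'$ consist of the
terms $T$ with $I\subseteq J$ and $|I|\le d$ for which
\[
\Pr[\,(\xi,p)\text{ $b$-fits no term of }\cT\mid(\xi,p)\text{ $b$-fits }T\,]
\le2^{-q}.
\]
Sum first over $c_I$, and then over $I$, $\bs$ and $u_I$. The measure in (b) is
at most $k^n(nR+1)^d2^{-q}$. This is at most $2^{-q/2}$, since $n=O(d^4)$.

For (a), fix $\bs$ and call a pair $(u_i,c_i)$ a \emph{letter}. Let
$\mathcal W\subseteq([R]\times\Z_M)^J$ be the set of terms of $\cT$ with
pointers $\bs$ that extend no term of $\cT'$. Suppose $\mathcal W$ has measure
above $2^{-d}$. Choose $I\subseteq J$ and letters on $I$ so as to maximize
$2^{-|I|}\rho$, where $\rho$ is the relative measure of $\mathcal W$ among
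their extensions. Then $|I|\le d$ and $\rho>0$. We show that the resulting term
$T$ lies in $\cT'$, which contradicts $\rho>0$.

Let $f$ be the indicator function of $\mathcal W$ on the extensions of $T$. For
$K\subseteq J\setminus I$, put
\[
f_K=\sum_{K'\subseteq K}(-1)^{|K\setminus K'|}\,
\mathbb E[f\mid\text{letters on }K'].
\]
Then $f=\sum_Kf_K$ and $f_\emptyset=\rho$, and $f_K$ has mean zero in each
letter of $K$. By maximality,
$\mathbb E[f\mid\text{letters on }K']\le2^{|K'|}\rho$, so
$|f_K|\le3^{|K|}\rho$.

Fix $\xi$ and condition on $(\xi,p)$ $b$-fitting $T$. The residues
$\pi_i(u)=p(i,u)-\sigma_i-\Delta z_b(i)$, for $i\in J\setminus I$ and
$u\in[R]$, are independent and uniform. Let $F$ be the average of
$f\bigl((u_i,\pi_i(u_i))_i\bigr)$ over all choices of the $u_i$. If $F>0$, the
negative instance $b$-fits a term of $\cT$.

Suppose $g(u,c)$ is a family of random variables that is independent of $\pi_i$
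and has average zero over $(u,c)$. Then
$\sum_ug(u,\pi_i(u))=\sum_u\bigl(g(u,\pi_i(u))-\Ex_cg(u,c)\bigr)$ is a sum of
martingale differences. By~\eqref{eq:burk} and~\eqref{eq:mink},
\[
\Nq{\frac1R\sum_ug(u,\pi_i(u))}\le\frac{2q}{\sqrt R}\max_{u,c}\nq{g(u,c)} .
\]
Apply this once for each $i\in K$. The contribution of $f_K$ to $F$ has norm at
most $(6q/\sqrt R)^{|K|}\rho=(6/q)^{|K|}\rho$. Hence
$\nq{F-\rho}\le\bigl((1+6/q)^n-1\bigr)\rho\le\rho/2$. By Markov's inequality
$\Pr[F=0]\le2^{-q}$, so $T\in\cT'$.
\end{proof}

\begin{lem}\label{lem:move}
Let $|I|\le d$, let $b\ne b'$ be free for $I$, and let $\cT$ be a set of terms
on $I$. There is $\cT_0\subseteq\cT$ such that:
\begin{enumerate}
\item[(a)] the positive instances that contain a term of $\cT_0$ have measure
at most $2^{1-t}$;
\item[(b)] the negative instances that $b'$-fit a term of $\cT\setminus\cT_0$
but $b$-fit no term of $\cT$ have measure at most $2^{-q/2}$.
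\end{enumerate}
\end{lem}

\begin{proof}
Let $I_0$ be the set of junctions of $I$ that lie between the two blocks. On
$I\setminus I_0$ we have $z_b=z_{b'}$. If $I_0$ is empty, take
$\cT_0=\emptyset$. Otherwise fix $i_0\in I_0$. On $I_0$, the quantity
$\Delta(z_{b'}-z_b)$ is a constant $z=\pm\Delta$. The $L$ chords that join $b$
and $b'$ are open at all junctions of $I_0$ and at no other junction of $I$.
Call them \emph{special}. Let $\sigma_i'$ be the part of $\sigma_i$ that comes
from the other chords.

Divide the terms on $I$ into classes by fixing $u_I$, the non-special pointers,
the $c_i$ for $i\in I\setminus I_0$, and the residues $c_i-c_{i_0}$ for
$i\in I_0$. A term in a class is determined by its special pointers and by
$c_{i_0}$, that is, by a line.

For a negative instance put $p_i=p(i,u_i)-\sigma'_i-\Delta z_b(i)\in\Z_M$. Say
that the instance is \emph{aligned} with the class if $p_i=c_i$ on
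$I\setminus I_0$ and $p_i-p_{i_0}=c_i-c_{i_0}$ on $I_0$. By~\eqref{eq:fit}, it
$b$-fits a term of the class exactly when it is aligned and the point
$(\xi,p_{i_0})$ is $0$-incident with the line of the term. It $b'$-fits the
term exactly when it is aligned and the point is $z$-incident with that line.

In each class, apply Lemma~\ref{lem:exchange} to the set $A$ of lines that come
from $\cT$. Let $\cT_0$ be the union of the sets $A'$. This gives (a). For fixed
$u_I$ and fixed non-special pointers, each negative instance is aligned with
exactly one class. Conditional on that class, its point is uniform. So the
measure in (b) is at most $R^dk^n\cdot k^{2L}2^{-q}\le2^{-q/2}$.
\end{proof}

\subsection{The Lower Bound for Two Variables}

\begin{thm}\label{thm:lower}
For large $d$, every shared expression for $G_d$ has more than $2^{d/2}$ gates.
\end{thm}

\begin{proof}
Suppose there is one with at most $2^{d/2}$ gates. We go through its nodes from
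the leaves upward, maintaining growing sets $\cX$ and $\cY$ of exceptional
positive and negative instances. For a block $b$ that is free for a term, call
the term \emph{$b$-valid} at a node if the node accepts every negative instance
outside $\cY$ that $b$-fits it. Call it \emph{valid} if it is $b$-valid for
every free $b$. Enlarging $\cY$ preserves validity. The invariant is:
\begin{quote}
Every positive instance outside $\cX$ that a node accepts contains a term of
width at most $d$ that is valid at that node.
\end{quote}

\emph{Leaves.} Initially $\cY$ is empty, and $\cX$ consists of the instances
with some $c_i\ge M-M/B$. Its measure is at most $n/B$. For the constant
$\false$ there is nothing to prove. For $\true$ and for the leaves
of~\eqref{eq:exit}, use the term of width zero.

Suppose a positive instance outside $\cX$ contains a predicate~\eqref{eq:bit}
of the link $(i,u,u',s)$. Let $T$ be its restriction to the two endpoints of
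step $i$, and let a negative instance $b$-fit $T$. Since
$0\le\sigma_{i'}+\Delta z_b(i')\le M/B$ at both endpoints $i'$, the
congruences~\eqref{eq:fit} are equalities of integers. We have
$\sigma_i-\sigma_{i-1}=\chi_iw_s$. Because $b$ is free, we also have
$z_b(i)-z_b(i-1)=-\mathbf 1_{i=n}$. So the label~\eqref{eq:label} equals
$c_i-c_{i-1}$, and the negative instance contains the same predicate. Thus $T$
is valid.

\emph{Gates.} Consider a positive instance outside $\cX$ that a gate accepts.
At an OR gate, it contains a valid term from one of the two inputs. At an AND
gate, it contains a valid term from each input, and their union is valid at the
gate. In both cases it contains a valid term of width at most $2d$, and this
term has a free block.

For each block $b$, apply Lemma~\ref{lem:shrink} to the set of $b$-valid terms.
Add the exceptions in (a) to $\cX$ and those in (b) to $\cY$. The terms of
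$\cT'$ are now $b$-valid. So every accepted positive instance outside $\cX$
contains, for some $b$, a $b$-valid term of width at most $d$.

Next, for each $I$ with $|I|\le d$ and each ordered pair $b\ne b'$ of blocks
free for $I$, apply Lemma~\ref{lem:move} to the set $\cT$ of $b$-valid terms on
$I$. Then add all the exceptions to $\cX$ and $\cY$. The terms of
$\cT\setminus\cT_0$ are now $b'$-valid. So the term just found is valid
whenever the instance is still outside $\cX$. This restores the invariant.

At one gate, the measures of $\cX$ and $\cY$ grow by at most
\[
\nu2^{-d}+\nu^2(n+1)^d2^{1-t}\le2\nu2^{-d}
\qquad\text{and}\qquad
\bigl(\nu+\nu^2(n+1)^d\bigr)2^{-q/2}\le2^{-q/3},
\]
respectively. So at the end $\cX$ has measure below $1/2$, and $\cY$ has
measure at most $2^{d/2-q/3}$.

\emph{The output.} By Lemma~\ref{lem:inst} the output accepts every positive
instance. So at least half of them contain a valid term of width at most $d$.
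Hence, for some $I$ with $|I|\le d$, a fraction at least $\frac12(n+1)^{-d}$ of
the terms on $I$ are valid. Fix a block $b$ that is free for $I$. Choose $\bs$,
$u_I$ and a negative instance at random. The term with these $\bs$ and $u_I$
that the instance $b$-fits is uniformly distributed. So the negative instances
that $b$-fit a valid term have measure at least $\frac12(n+1)^{-d}$. This
exceeds the measure of $\cY$. The output therefore accepts a negative instance,
which contradicts Lemma~\ref{lem:inst}.
\end{proof}

Since $|G_d|=d^{O(1)}$, Theorem~\ref{thm:main}(3) follows: given $N$, take the
largest $d$ with $|G_d|\le N$ and pad with further predicates.

\subsection{Three or More Variables}

\begin{cor}\label{cor:three}
If $\Gamma$ contains a pattern of length at least three, then for all large $N$
some set of $N$ predicates of $\LA(\Gamma)$ has no shared expression of size
below $2^{N^{\Omega(1)}}$. The implied constant is absolute.
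\end{cor}

\begin{proof}
Let the pattern be $(a_1,\dots,a_r)$. We simulate $G_d$ with the help of
auxiliary predicates whose leaves are set to $\true$.

Take a new variable $o$. If $\sum a_i\ne0$, the predicate $\sum a_io=0$ forces
$o=0$. If $\sum a_i=0$, all predicates with this pattern are invariant under
adding a constant to every variable, so we may assume $o=0$. Putting $o$ in
unused positions, we can write the equations
\[
a_1x'+a_3x=0,\qquad a_2y'+a_3y=0,\qquad a_1x'+a_2y'+a_3z=0 .
\]
With fresh $x'$ and $y'$, they say that $z=x+y$.

Clear denominators in a predicate of $G_d$ and write it as $\ell\le c$. By
repeated doubling, addition and subtraction, $O(D)$ auxiliary predicates define
a fresh variable $v$ equal to $\ell$. Then $v\le c$ is a single predicate with
the given pattern. Every assignment to the original variables extends to a
solution of the auxiliary predicates. So we obtain $d^{O(1)}$ predicates, and a
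shared expression for them restricts to one for $G_d$. Now apply
Theorem~\ref{thm:lower} and pad as before.
\end{proof}

Together with Propositions~\ref{prop:two} and~\ref{prop:combine}, this
completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and future work}\label{sec:concl}

Difference logic has an SDP whose output size does not depend on the constants.
So does every two-variable fragment with finitely many coefficients, alone or
together with EUF. Allowing a third variable, or allowing arbitrary
coefficients, forces size $2^{N^{\Omega(1)}}$. Several questions remain.
\begin{itemize}
\item We have not optimized the exponents. The constant $\delta$ given by our
proof is small, and the polynomial bounds have high degree. The procedures have
not been implemented.
\item Our two-variable lower bound uses coefficients with polynomially many
bits, and Proposition~\ref{prop:two} is polynomial only for a bounded number of
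distinct coefficients. We do not know what happens for integer coefficients of
polynomial magnitude.
\item The fragments $\LA(\Gamma)$ are closed under negation, as predicate
abstraction requires. One-sided fragments are not classified here. An example
is the set of predicates $2x\ge y+z+c$, which arise from Markov decision
processes.
\end{itemize}

\end{document}
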